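# The free energy of the interacting Bose gas with loops and interlacements: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** König [K26, Theorem 2.5] describes the large deviations of the particle numbers in short and in long Feynman loops by a variational formula over stationary processes of loops and interlacements. We show that this theorem is false as stated, because its entropy charges nothing for a drift of the interlacements. It becomes true when one restores a boundary term that is discarded in [K26]. We give a short, self-contained proof of the corrected theorem in every dimension $d\ge2$, for all temperatures, densities, potentials and boundary conditions admitted there. In $d=1$ we prove it for the two non-periodic boundary conditions, with the infimum restricted to processes without net current. The periodic case in $d=1$ is not covered.

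*MSC 2020.* 60F10; 60J65; 82B10.

*Keywords and phrases.* Interacting Bose gas, Brownian loop soup, interlacements, specific relative entropy, large deviations, network flows.

## 1. Introduction

### 1.1. Background and purpose

The Feynman–Kac formula turns the Bose gas at positive temperature into an ensemble of interacting Brownian loops, whose long members are expected to carry the condensate. In [K26], König proposes a formula for the free energy at prescribed densities of particles in short and in long loops. There the long loops appear as bi-infinite paths, called interlacements.

We correct this formula and derive it from two comparisons. The first turns a state in a large box into a stationary process. The second closes a stationary process into loops in a box. No result of [K26] is used.

### 1.2. The Bose gas as a loop ensemble

Fix $d\ge1$ and $\beta>0$. Assumption (V) of [K26] asks that $v\colon\mathbb R^d\to[0,\infty)$ be continuous, compactly supported and superstable, which forces $v(0)>0$. We use only that $v\ge0$ is bounded, is bounded away from zero near the origin, and vanishes for $|x|\ge a$, for some $a\ge1$. Symmetrising $v$ does not change the energy, so we take $v$ even.

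A *leg* is a continuous path $g\colon[0,\beta]\to\mathbb R^d$. Its *particle* is $g(0)$, and $\|g\|=\max_u|g(u)-g(0)|$. For a finite set $\omega$ of legs put $\mathfrak N(\omega)=\#\omega$ and
$$
S(\omega)=\sum_{g\in\omega}(1+\|g\|^2),\qquad \Phi(\omega)=\frac12\sum_{g\ne g'}V(g,g'),\qquad V(g,g')=\int_0^\beta v(g(u)-g'(u))\,du .
$$

Let $\mathsf b^k_{x,y}$ be the unnormalised Brownian bridge measure with generator $\Delta$ and duration $k\beta$. Its mass is at most $c_0=\max\{1,(4\pi\beta)^{-d/2}\}$. We regard a loop as a cyclically joined set of legs, and its diameter is that of its set of particles. The loop measure
$$
\nu=\sum_{k\ge1}\frac1k\int dx\,\mathsf b^k_{x,x}
$$
has mass $\bar q=(4\pi\beta)^{-d/2}\sum_kk^{-1-d/2}$ per unit volume. It is invariant under translations, time reversal and arbitrary shifts of time.

For a box $\Lambda$, let $\nu_\Lambda=\nu^{\rm par}_\Lambda$ be the restriction of $\nu$ to loops with all particles in $\Lambda$. Let $\nu^0_\Lambda$ be its restriction to loops that never leave $\Lambda$. Let $\nu_\Lambda^{\rm per}$ be the loop measure of the torus $\Lambda$, each leg being lifted to a path in $\mathbb R^d$ that starts in $\Lambda$. Put
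$$
\mathsf M^{\rm bc}_\Lambda=\operatorname{Exp}(\nu^{\rm bc}_\Lambda),\qquad \operatorname{Exp}(\nu)=\sum_{n\ge0}\nu^{\otimes n}/n! .
$$
Thus $\mathsf M^0_\Lambda$ and $\mathsf M^{\rm par}_\Lambda$ are restrictions of $\mathsf M^{\rm per}_\Lambda$. In the periodic model $v$ is periodised, which can only increase $\Phi$.

The $N$-particle partition function is $Z_N=\int_{\{\mathfrak N=N\}}e^{-\Phi}\,d\mathsf M_{\Lambda_N}^{\rm bc}$, see [ACK11, Proposition 1.1]. Here $\Lambda_N$ is a centred cube whose volume is asymptotically proportional to $N$.

### 1.3. Short and long loops

Tile $\Lambda_N$ by cubes of side $2R_N$, where $R_N\to R$. A loop is *$R$-crossing* if it has particles in two of them. Let $\mathfrak N^R$ count the particles in such loops, and $\mathfrak N^{\neg R}$ the others. We study
$$
Z_{N,R,\delta}(\rho_1,\rho_2)=\int e^{-\Phi}\,\mathbf 1\Big\{\Big|\frac{\mathfrak N^{\neg R}}{|\Lambda_N|}-\rho_1\Big|\le\delta,\ \Big|\frac{\mathfrak N^{R}}{|\Lambda_N|}-\rho_2\Big|\le\delta\Big\}\,d\mathsf M^{\rm bc}_{\Lambda_N}.
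$$
The Poisson normalisation of [K26] amounts to an extra factor $e^{-(\bar q+o(1))|\Lambda_N|}$.

Section 2 states the results, and Section 3 contains the counterexample and a discussion. After preparations in Section 4, the two comparisons are proved in Sections 5 and 6 and combined in Section 7.

## 2. Main results

### 2.1. Loops, interlacements and shreds

A *configuration* is a set $\omega$ of legs whose particles are distinct and locally finite, such that $g\mapsto g(\beta)$ is a bijection onto the particles. It decomposes into loops and interlacements. For a stationary law $P$, let $\rho_{\mathcal L}(P)$ and $\rho_{\mathcal S}(P)$ be the particle densities of these two parts, always assumed finite. With $U=[0,1)^d$, the energy density is
$$
e(P)=\frac12\,E\sum_{g(0)\in U}\ \sum_{g'\ne g}V(g,g').
$$

For a box $W$, let $\omega_W$ be the set of legs starting in $W$. It consists of *$W$-loops*, which have all their particles in $W$, and of open chains, the *shreds*. A shred starts at some $x\in W$, has $l$ legs, and ends at some $y\notin W$. The collection $\mu$ of these triples $(x,l,y)$ is the *boundary datum*.

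Let $\mathsf b^W_{x,l,y}$ be the restriction of $\mathsf b^l_{x,y}$ to paths whose particles lie in $W$, and let $p_W(x,l,y)\in(0,c_0]$ be its mass. The reference measure for $\omega_W$ given $\mu$ is
$$
\mathsf M_W^\mu=\operatorname{Exp}(\nu_W)\otimes\bigotimes_{(x,l,y)\in\mu}\mathsf b^W_{x,l,y}.
$$
Its normalisation $\widehat{\mathsf M}^\mu_W$ is the product of the loop soup and the kernel ${\tt K}_W(\mu,\cdot)$ of [K26].

### 2.2. The entropy and the boundary term

Write $H(X\|\mathsf m)=E\log\frac{d\,{\rm law}(X)}{d\mathsf m}(X)$, which is $+\infty$ if there is no density. Write $H(X|Z\,\|\,\mathsf m^Z)$ for the averaged conditional version. Put
$$
J_W(P)=\frac1{|W|}H\big(\omega_W|\mu\,\|\,\widehat{\mathsf M}_W^\mu\big),\qquad 
\kappa_W(P)=-\frac1{|W|}E\sum_{(x,l,y)\in\mu}\log p_W(x,l,y).
$$
Then
$$
H\big(\omega_W|\mu\,\|\,\mathsf M_W^\mu\big)=|W|\,(J_W+\kappa_W)(P)-|\nu_W|. \tag{2.1}
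$$
Limits in $W$ are taken along cubes of even side tending to infinity. By dominated convergence, $|\nu_W|/|W|\to\bar q$. Define
$$
h=\limsup_WJ_W,\qquad h^*=\limsup_W\,(J_W+\kappa_W),\qquad \mathcal F=h^*+e .
$$
The function $h$ is the specific relative entropy density of [K26]. We never need to know that these upper limits are limits.

### 2.3. The variational formula

Let $\mathcal I$ be the $\sigma$-field of translation-invariant events. The *current* of $P$ is
$$
\mathbf j=E\Big[\sum_{g(0)\in U}(g(\beta)-g(0))\,\Big|\,\mathcal I\Big],
$$
whenever the sum of the absolute values is integrable. For $d\ge2$, let $\mathcal P$ consist of all stationary laws. For $d=1$, let it consist of those with $\mathbf j=0$ almost surely. Put
$$
\chi^*(\rho_1,\rho_2)=\inf\{\mathcal F(P)\colon P\in\mathcal P,\ \rho_{\mathcal L}(P)=\rho_1,\ \rho_{\mathcal S}(P)=\rho_2\}.
$$
König's function $\chi$ is the infimum of $h+e$ over all stationary laws with these densities.

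**Theorem 2.1 (Constrained free energy).** *Let $d\ge2$ and ${\rm bc}\in\{0,{\rm par},{\rm per}\}$, or $d=1$ and ${\rm bc}\in\{0,{\rm par}\}$. The function $\chi^*$ is finite, convex and continuous on $[0,\infty)^2$. For all $\rho_1,\rho_2\ge0$,*
$$
\lim_{\delta\downarrow0}\limsup_{R\to\infty}\limsup_{N\to\infty}\frac1{|\Lambda_N|}\log Z_{N,R,\delta}(\rho_1,\rho_2)=\bar q-\chi^*(\rho_1,\rho_2), \tag{2.2}
$$
*and the same holds with both upper limits replaced by lower limits.*

This is the large-deviation principle in the sense specified in [K26, Section 2.3]. On the segment $\rho_1+\rho_2=\rho$, the rate function is $\chi^*$ minus its minimum there.

**Proposition 2.2 (The boundary term is necessary).** *Let $d\ge1$ and ${\rm bc}\in\{0,{\rm par}\}$. There is $\lambda>0$ such that, for every $\rho>0$, the left side of (2.2) at $(0,\rho)$ is at most $-\lambda\rho$, whereas*
$$
\bar q-\chi(0,\rho)\ge-\tfrac12\beta\rho^2\textstyle\int v .
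$$
*Hence (2.2) with $\chi$ in place of $\chi^*$ fails for all small $\rho$.*

The upper bound of [K26] and its formula for the free energy in terms of loops alone remain valid.

**Corollary 2.3 (Free energy).** *In the setting of Theorem 2.1, $\chi\le\chi^*$ and $\chi(\rho,0)=\chi^*(\rho,0)=\min_{\rho_1+\rho_2=\rho}\chi^*(\rho_1,\rho_2)$. If $N/|\Lambda_N|\to\rho>0$, then $|\Lambda_N|^{-1}\log Z_N\to\bar q-\chi(\rho,0)$.*

**Remark 2.4 (Conventions).** We attach $\rho_1$ to the non-crossing loops, as the proofs in [K26] do. The statement there lists the two counts in the opposite order.

The energy $F_U$ printed in [K26] lacks a factor $\frac12$ on the pairs between $U$ and $U^{\rm c}$, so its mean lies between $e$ and $2e$. With $F_U$, Proposition 2.2 holds with $\beta$ in place of $\frac12\beta$.

Allowing rooted loops or coinciding particles does not change the infima. Forgetting roots does not increase $J_W$, and choosing them uniformly preserves it. If $J_W<\infty$, then only entry points of shreds can coincide in $W$, and no particle remains an entry point as $W\uparrow\mathbb R^d$. ◊

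## 3. Discussion

### 3.1. Drift is free: proof of Proposition 2.2

*The partition function.* For a free Brownian motion, the interactions of legs $2i-1$ and $2i$ are i.i.d. in $i$ and not almost surely zero. Define $\lambda>0$ by $e^{-4\lambda}=Ee^{-V(g_1,g_2)}$. Keeping only these interactions and bounding the density of the last step by $c_0$, we get
$$
\mathsf b^k_{0,0}[e^{-\Phi}]\le c_0e^{-2\lambda(k-2)}.
$$
Drop the interaction between different loops. For any $A>0$, the exponential Chebyshev inequality gives
$$
\frac{\log Z_{N,R,\delta}(0,\rho)}{|\Lambda_N|}\le A\delta-\lambda(\rho-\delta)+\bar qe^{-A}+\sum_k\frac{e^{\lambda k}}k\,\mathsf b^k_{0,0}\Big[e^{-\Phi}\min\Big\{1,\frac{d\cdot{\rm diam}}R\Big\}\Big].
$$
The minimum bounds the fraction of translates of a loop that are $R$-crossing. The sum vanishes as $R\to\infty$ by dominated convergence. Now let $\delta\downarrow0$ and then $A\to\infty$.

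*The variational formula.* Let $\mathsf m$ be the measure of a two-sided Brownian motion $f$ with drift $u\ne0$, with $f(0)$ distributed according to Lebesgue measure. It is invariant under shifts of time and space. Let $\Upsilon$ be its restriction to
$$
\{u\cdot f(0)\ge0>u\cdot f(k\beta)\text{ for all }k<0\}.
$$
This set contains exactly one $\beta\mathbb Z$-time shift of almost every path. Therefore
$$
\int\sum_{k\in\mathbb Z}\psi(f(k\beta+\cdot))\,\Upsilon(df)=\int\psi\,d\mathsf m\qquad\text{for }\psi\ge0. \tag{3.1}
$$
Let $P_u$ be the Poisson process of interlacements with intensity $\rho\Upsilon$. By (3.1), it is stationary with densities $(0,\rho)$, and
$$
e(P_u)=\tfrac12\beta\rho^2{\textstyle\int v}+\beta\rho\sum_{k\ge1}E\,v(B_{k\beta}+k\beta u),
$$
where $B$ is a driftless motion started at zero. The series vanishes as $|u|\to\infty$, by the Gaussian tail bound.

From its first particle in $W$ on, each trajectory is a Brownian motion with drift. By the Markov property, the shreds are independent given $\mu$. The drift multiplies $\mathsf b^W_{x,l,y}$ by $\exp\{u\cdot(y-x)/2-l\beta|u|^2/4\}$, which cancels on normalising.

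So the shreds have exactly their reference law, and only the absence of loops costs entropy. Thus $J_W(P_u)=|\nu_W|/|W|$ and $h(P_u)=\bar q$ for every $u$. Letting $|u|\to\infty$ finishes the proof. ∎

By Corollary 2.3, the discrepancy vanishes at $(\rho,0)$, so no additive normalisation repairs it.

The term $\kappa_W$ does occur in [K26, Lemma 5.3]. It is estimated there for paths that move at most $\vartheta\sqrt S$ in $S$ steps, and in Section 9.2 of that paper $S\to\infty$ with $\vartheta$ fixed. Paths with a drift cannot be approximated in this way.

### 3.2. Strategy

For the upper bound, we apply the chain rule to the entropy of the constrained Gibbs measure. This bounds the entropy of its local limits.

For the lower bound, we cut a stationary process off in a box and reconnect the loose ends. A net current would make this cost volume order. We cancel the current by reversing time in alternate slabs parallel to it. The remaining imbalance is carried by a small network flow.

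### 3.3. Literature

The variational problem, the shreds and their conditional independence are due to König [K26], building on [ACK11]. Compactness from entropy bounds and the use of independent blocks are classical, see [GZ93, G11]. Bellot, Dereudre and Maïda [BDM24] use entropy compactness for the Bose gas, viewed as a set of legs.

The exponential cost of self-interaction in Section 3.1 is studied in [BKM24]. The one-dimensional current is the flow of Biskup and Richthammer [BR15]. Section 6 plays the role that screening plays for Coulomb gases [LS17]. Its divergence-free field is the usual laminate construction from the calculus of variations.

## 4. Preparations

We use four textbook results.

* **(T1)** If probability measures $\xi_n$ satisfy $\sup_n\xi_n(A_i)\to0$ whenever $A_i\downarrow\varnothing$, then a subsequence converges setwise to a probability measure [B07, Theorem 4.7.25].
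* **(T2)** Let $\sum_xw_x\delta_x$ be stationary with $E\sum_{x\in U}|w_x|<\infty$. Then $t^{-d}\sum_xw_x\psi(x/t)\to E[\sum_{x\in U}w_x|\mathcal I]\int\psi$ in $L^1$. For indicators $\psi$ of boxes this is the mean ergodic theorem [DVJ08, Section 12.2]. It extends to Riemann integrable $\psi$ with compact support by approximation.
* **(T3)** A real flow in a finite network with integer supplies and demands is a convex combination of integer flows with the same supplies and demands, each obtained by rounding every edge value up or down [S86, Chapter 19].
* **(T4)** A finite convex function on a polyhedron is upper semicontinuous [R70, Theorem 10.2].

We also use mass transport: under a stationary law, the mean per unit volume of a translation-invariant quantity attached to legs does not depend on where the legs are anchored. In particular,
$$
E\Phi(\omega_W)/|W|\le e(P),\qquad E\Phi(\omega_W)/|W|\to e(P), \tag{4.1}
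$$
since a pair of legs enters the left side with weight $|W\cap(W+g(0)-g'(0))|/|W|$.

Our reference measures are finite, or become finite when multiplied by $e^{-f}$ for some $f$ with $f(X)$ integrable. So the chain rule applies, as do the following standard facts.

* **(E1)** $Ef(X)\le H(X\|\mathsf m)+\log\int e^f\,d\mathsf m$.
* **(E2)** Conditioning on a further variable, with the same reference measure, increases $H$. For a discrete variable the increase is at most its conditional Shannon entropy.
* **(E3)** If the image of $\mathsf m$ under a map $\Theta$ is at most $w\,\mathsf m'$, then $H(\Theta X\|\mathsf m')\le H(X\|\mathsf m)+E\log w(\Theta X)$.

**Lemma 4.1 (Entropy controls the legs).** *Let $\Lambda$ be a cube of side at least $1$, and let $\mathsf m$ be $\mathsf M^{\rm per}_\Lambda$ or any $\mathsf M^\mu_\Lambda$. If $E\mathfrak N(X)<\infty$, then*
$$
c\,ES(X)\le H(X\|\mathsf m)+C\,(E\mathfrak N(X)+|\Lambda|),
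$$
*where $c,C>0$ depend only on $d$ and $\beta$.*

*Proof.* Suppose that a kernel satisfies $0\le\Gamma(x,y)\le\frac12\varphi(y-x)$ for a probability density $\varphi$. Then, on the torus $\Lambda$,
$$
\sum_{m\ge1}\frac1m\operatorname{Tr}\Gamma^m\le|\Lambda|\sup\varphi^{\rm per}, \tag{4.2}
$$
where $\varphi^{\rm per}$ is the periodisation of $\varphi$.

Take $\Gamma(x,y)=\mathsf b^1_{x,y}[e^{c(1+\|g\|^2)-C}]$. A bridge is a straight line plus a centred bridge, whose maximum has Gaussian tails. So for small $c$ and large $C$ we have $\Gamma\le\min\{1,\frac12\varphi\}$ with $\varphi$ Gaussian. In $\int e^{cS-C\mathfrak N}d\mathsf m$, each shred then contributes at most $1$, and the loops contribute at most $e^{C|\Lambda|}$. Apply (E1). ∎

Define the occupation field of $\omega$ and its squared $L^2$-norm by
$$
n_\omega(u,z)=\#\{g\in\omega\colon g(u)\in z+U\},\qquad Q(\omega)=\int_0^\beta\sum_{z\in\mathbb Z^d}n_\omega(u,z)^2\,du .
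$$

**Lemma 4.2 (Energy and occupation).** *We have $Q\le C(\Phi+\mathfrak N)$ and*
$$
\Phi(\omega\cup\omega')\le\Phi(\omega)+CQ(\omega')+C\sqrt{Q(\omega)Q(\omega')} .
$$
*If $P$ is stationary and $e(P)<\infty$, then $\int_0^\beta E\,n_\omega(u,0)^2\,du<\infty$.*

*Proof.* Split each unit cube into cubes so small that $v$ is bounded below on differences of their points. Cauchy–Schwarz gives the first claim and, with mass transport, the last. The second follows from Cauchy–Schwarz, since $v$ is bounded and has finite range. ∎

Finally, every shred $f$ with triple $(x,l,y)$ satisfies
$$
-\log p_W(x,l,y)\le C\,S(f). \tag{4.3}
$$
To see this, integrate each intermediate particle only over a unit cube in $W$ that contains the corresponding particle of $f$.

## 5. From finite boxes to a stationary process

Let $X$ be a random configuration on the torus $\Lambda$. Denote by $P_X$ the law of its periodic extension, translated by a uniform vector in $\Lambda$. This law is stationary. Put
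$$
I_W(P)=|W|J_W(P)+E\sum_\mu\log(c_0/p_W).
$$
Both terms are nonnegative, and $I_W\ge|W|(J_W+\kappa_W)$.

Moreover, $I_W$ is lower semicontinuous under setwise convergence of the law of $\omega_W$. Indeed, ${\rm law}(\mu)\otimes\widehat{\mathsf M}^\mu_W$ then converges setwise too, and relative entropy is jointly lower semicontinuous.

**Lemma 5.1 (Entropy in a window).** *Let $\Lambda$ and $W$ have sides $L\ge r\ge2$, and let $ES(X)<\infty$. Then*
$$
\lfloor L/r\rfloor^dI_W(P_X)\le H(X\|\mathsf M^{\rm per}_\Lambda)+\bar q|\Lambda|+C\,\frac{\log r}r\,\big(ES(X)+|\Lambda|\big).
$$

*Proof.* Translate $X$ uniformly on the torus, which does not increase its entropy. Partition $\Lambda$ into $\lfloor L/r\rfloor^d$ translates of $W$ and some smaller boxes. Call all of these $W_i$, and let $\boldsymbol\mu=(\mu_i)$ be their boundary data. A leg ends outside its box with probability at most $C\|g\|/r$. So the total number $m$ of triples satisfies $Em\le C\,ES(X)/r$.

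Root each loop that has entry points at one of them. This changes its weight from one over its length to one over its number of entry points. The Markov property at these points gives
$$
\mathsf M^{\rm per}_\Lambda=\int\mathsf S(d\boldsymbol\mu)\bigotimes_i\mathsf M^{\mu_i}_{W_i}.
$$
Here $\mathsf S$ is $\operatorname{Exp}$ of the measure on cycles of $n\ge1$ triples that has weight $1/n$, Lebesgue measure for the entry points, and counting measure for the lengths and lifts. The chain rule, superadditivity of $H$ for product reference measures, and (E2) yield
$$
H(X\|\mathsf M^{\rm per}_\Lambda)\ge H(\boldsymbol\mu\|\mathsf S)+\sum_iH\big(X_{W_i}|\mu_i\,\|\,\mathsf M_{W_i}^{\mu_i}\big).
$$
By (2.1) and $I_{W_i}\ge0$, the sum is at least $\lfloor L/r\rfloor^dI_W(P_X)-\bar q|\Lambda|-Em\log c_0$.

For the first term, give a triple the weight
$$
w(x,l,y)=\tfrac12(e^{1/r}-1)e^{-l/r}\varphi(y-x),
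$$
where $\varphi$ is the probability density proportional to $e^{-|\cdot|/r}$. By (4.2), $\log\int\prod w\,d\mathsf S\le C|\Lambda|r^{-d}$. Also $-\sum\log w\le Cm\log r+2S(X)/r$. Now (E1) bounds $H(\boldsymbol\mu\|\mathsf S)$ from below as required. ∎

**Proposition 5.2 (Passing to infinite volume).** *Let $X_n$ be random configurations on tori $\Lambda_n$ whose sides tend to infinity. Suppose that*
$$
\frac{E\mathfrak N(X_n)}{|\Lambda_n|}\to\rho<\infty,\qquad \limsup_n\frac{H(X_n\|\mathsf M^{\rm per}_{\Lambda_n})+E\Phi(X_n)}{|\Lambda_n|}\le\alpha<\infty,
$$
*where $\Phi$ is not periodised. Then $\mathfrak N(\omega_U)$ is uniformly integrable under $P_n=P_{X_n}$. Along a subsequence, the laws of all the $\omega_W$ converge setwise to those under a stationary $P$ with total density $\rho$ and*
$$
\mathcal F(P)\le\bar q+\alpha .
$$
*If $d=1$ and no loop of any $X_n$ winds around the torus, then $P\in\mathcal P$.*

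*Proof.* By Lemmas 4.1 and 4.2, the entropy of $X_n$ and the means of $\Phi(X_n)$, $S(X_n)$ and $Q(X_n)$ are all $O(|\Lambda_n|)$. We may assume that entropy and energy per volume converge separately. By Lemma 5.1, $I_W(P_n)$ is bounded for each $W$.

*Uniform integrability.* The legs with $\|g\|>A$ have density $O(A^{-2})$. The others stay within distance $A$ of their particles. So the number of them starting in $U$ has second moment at most $C_A\,EQ(X_n)/|\Lambda_n|$.

*Compactness.* Fix a box $W_0$ and $\varepsilon>0$. Choose $W\supset W_0$, and then $A$, so large that the following event $G$ has $P_n$-probability at least $1-\varepsilon$ for all $n$:

* no particle in $W_0$ has its predecessor or successor outside $W$;
* $\mathfrak N(\omega_W)\le A$ and $\prod_\mu p_W\ge1/A$.

On $G$, the set $\omega_{W_0}$ contains neither the first nor the last leg of any $W$-shred. For $l\geq3$, integrating out these two legs turns $\mathsf b^W_{x,l,y}$ into a measure bounded by $c_0^2\int_{W^2}dx'dy'\,\mathsf b^{l-2}_{x',y'}$. This bound does not involve $x$ or $y$. Hence there is a finite measure $\mathsf R$ such that
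$$
\widehat{\mathsf M}^\mu_W\big(G\cap\{\omega_{W_0}\in\cdot\}\big)\le\mathsf R\qquad\text{for all }\mu .
$$
By (E1), whenever $\mathsf R(B)<1$,
$$
P_n(\omega_{W_0}\in B)\le\varepsilon+\frac{\log2+I_W(P_n)}{\log(1/\mathsf R(B))}.
$$

So (T1) applies. A diagonal argument and Kolmogorov's theorem give a stationary limit law $P$ on sets of legs, of density $\rho$. Almost surely the particles are distinct, the endpoints are distinct, and every endpoint is a particle, because these properties can be checked in bounded windows. Endpoints and particles have the same density, so they coincide. Thus $P$ lives on configurations.

*Free energy.* By lower semicontinuity and Lemma 5.1,
$$
(J_W+\kappa_W)(P)\le\bar q+\lim_n\frac{H(X_n\|\mathsf M^{\rm per}_{\Lambda_n})}{|\Lambda_n|}+C\,\frac{\log r}r .
$$
With probability tending to one, the translated window $W$ lies in a single copy of $\Lambda_n$. On that event, a given pair of legs of $X_n$ is seen with probability at most $|W|/|\Lambda_n|$. Hence $E_P\Phi(\omega_W)/|W|\le\lim_nE\Phi(X_n)/|\Lambda_n|$. Add the two bounds, let $r\to\infty$, and use (4.1).

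*The current in $d=1$.* Let $\phi$ be the nearest-point projection onto $[0,r]$. The two sums
$$
\sum_{g(0)\in[0,r]}\big(g(\beta)-g(0)\big)\qquad\text{and}\qquad\sum_g\big(\phi(g(\beta))-\phi(g(0))\big) \tag{5.1}
$$
differ only through legs that jump over $0$ or $r$. Their difference therefore has mean absolute value at most $C\,ES(\omega_U)$. The second sum vanishes for loops. So the first is bounded in $L^1(P_n)$, uniformly in $r$ and $n$, and hence in $L^1(P)$. By (T2), $\mathbf j=0$. ∎

## 6. From a stationary process to a finite box

**Proposition 6.1 (Closing the interlacements).** *Let $P\in\mathcal P$ have densities $(\rho_1,\rho_2)$ and $\mathcal F(P)<\infty$. For each $\varepsilon>0$ there is $D$ with the following property. For every $D'\ge D$ there are a cube $\Lambda_0$ and a random configuration $X$ in $\Lambda_0$, staying at distance at least $a$ from its boundary, such that*
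$$
H(X\|\mathsf M^0_{\Lambda_0})+E\Phi(X)\le(\mathcal F(P)-\bar q+\varepsilon)\,|\Lambda_0|.
$$
*Moreover, its expected particle numbers, divided by $|\Lambda_0|$, are*

* *at least $\rho_1-\varepsilon$ in loops of diameter at most $D$;*
* *at least $\rho_2-\varepsilon$ in loops of diameter greater than $D'$;*
* *at most $\rho_1+\rho_2+\varepsilon$ in total.*

The proof occupies this section. We choose a small $\tau\in(0,1)$, then a large even integer $K\ge\tau^{-2}$, and finally let the integer $t$ tend to infinity. Put
$$
M=K^2,\qquad T=\lceil\tau t\rceil,\qquad W=[0,Mt)^d .
$$
Divide $W$ into $M^d$ *cells* of side $t$. Constants $C$ may depend on $P$, but not on $\tau,K,t$. The symbol $o(\cdot)$ refers to $t\to\infty$.

### 6.1. Cutting

By (2.1) and Lemma 4.1, $ES(\omega_U)<\infty$. By Lemma 4.2, there is $s\in(0,\beta)$ with $E\,n_\omega(s,0)^2<\infty$. Shift time by $s$ on all trajectories. From now on, particles and legs are those of the shifted trajectories, while $\omega_W$, $\mu$ and the shreds refer to the original ones.

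The number of particles in $U$ is now square integrable. By mass transport, the two densities and $\mathbf j$ are unchanged. For a particle $x=f(0)$ on a trajectory $f$, put
$$
\Delta_x=f(\beta)-x,\qquad \varrho_x=a+\max_{|u|\le\beta}|f(u)-x|.
$$
Then $E\sum_{x\in U}\varrho_x^2<\infty$.

If $d\ge2$, choose an $\mathcal I$-measurable unit vector $\mathbf n\perp\mathbf j$. Let $\Psi(u)={\rm dist}(u,2K\mathbb Z)$, and give the cell $t(z+U)$ the sign $\Psi'(\mathbf n\cdot z)\in\{\pm1\}$, using the right derivative. If $d=1$, all signs are $+1$. Write $\sigma(y)$ for the sign at the point $ty$.

Call a particle $x$ *safe* if the ball of radius $\varrho_x$ around it lies in $W$ and meets cells of only one sign. Let $b$ be the number of unsafe particles in $W$.

At most $CM^d/K$ cells touch $\partial W$ or a cell of the other sign. For $u\le t$, the $u$-neighbourhood of these interfaces has volume at most $Cu|W|/(Kt)$. The particles with $\varrho_x>t$ have density $O(t^{-2})$. Conditioning on $\mathcal I$ fixes the signs and preserves stationarity, so for large $t$,
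$$
Eb\le C|W|/(Kt). \tag{6.1}
$$

*Mark* each interlacement particle independently with probability $1/t$. The marks cut the interlacements into finite stretches. Keep a stretch or a loop if all its legs start at safe particles, and discard everything else. Reverse time on whatever is kept in cells of sign $-1$.

The result $Y$ consists of loops and of $k$ open *pieces*, the maximal runs of kept stretches. The starts and ends of the pieces are marked particles in $W$; we call them *tips*.

A discarded stretch with a leg starting in $W$ contains an unsafe particle of $W$. The stretch containing a given particle has mean length at most $2t$. By dominated convergence, the discarded loops have $o(|W|)$ particles in $W$ on average. So (6.1) gives
$$
Ek\le C|W|/(Kt),\qquad E\,\#\{\text{discarded particles in }W\}\le C|W|/K. \tag{6.2}
$$

Kept legs are made of parts of legs of $\omega_W$. Legs of opposite signs do not interact, and simultaneous time reversal preserves $V$. Hence, by (4.1) and Lemma 4.2,
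$$
E\Phi(Y)\le|W|\,e(P),\qquad EQ(Y)\le C|W|. \tag{6.3}
$$

### 6.2. Matching the tips

Extend functions $\phi$ on the lattice $\{0,\dots,M\}^d$ multilinearly to $[0,M]^d$. Let $\|\nabla\phi\|$ be the $\ell^2$-norm of their increments along the edges, and put
$$
\Sigma(\phi)=\sum_{\text{pieces}}\big(\phi(\text{end}/t)-\phi(\text{start}/t)\big).
$$

**Lemma 6.2 (The imbalance is small).** *If $K$ and then $t$ are large, then with probability at least $1-\tau^2$,*
$$
|\Sigma(\phi)|\le\tau^2\,t^{d-1}M^{d/2}\,\|\nabla\phi\|\qquad\text{for all }\phi. \tag{6.4}
$$

*Proof.* By telescoping,
$$
\Sigma(\phi)=\sum_{x\text{ kept}}\sigma(x/t)\big[\phi((x+\Delta_x)/t)-\phi(x/t)\big].
$$
Replace the bracket by $t^{-1}\nabla\phi(x/t)\cdot\Delta_x$. The error is at most $C\|\nabla\phi\||\Delta_x|^2/t^2$ if $x$ and $x+\Delta_x$ share a cell, and at most $C\|\nabla\phi\||\Delta_x|/t$ otherwise. The coefficients of $\|\nabla\phi\|$ have a sum of mean $O(|W|/t^2)$. So (T2) gives
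$$
t^{1-d}\Sigma(\phi)=\int\sigma\,\mathbf j\cdot\nabla\phi-t^{-d}\sum_{x\in W\text{ discarded}}\sigma(x/t)\nabla\phi(x/t)\cdot\Delta_x+o(1)\|\nabla\phi\|. \tag{6.5}
$$
Here $o(1)\to0$ in probability, uniformly in $\phi$, because the $\phi$ form a finite-dimensional space.

The integral vanishes if $d=1$. For $d\ge2$, put
$$
\zeta(y)=\Psi(\mathbf n\cdot y)\min\{1,{\rm dist}(y,\partial[0,M]^d)/K\},\qquad \mathbf g=(\mathbf n\cdot\nabla\zeta)\,\mathbf j-(\mathbf j\cdot\nabla\zeta)\,\mathbf n .
$$
Since $\zeta$ vanishes on the boundary, integration by parts gives $\int\mathbf g\cdot\nabla\phi=0$. Also $|\mathbf g|\le C|\mathbf j|$. Since $\mathbf n\perp\mathbf j$, we have $\mathbf g=\sigma\mathbf j$ outside a set of volume $CM^d/K$. So the integral in (6.5) is at most $C|\mathbf j|K^{-1/2}M^{d/2}\|\nabla\phi\|$ in absolute value.

For a cell $B$, let $\gamma_B$ be $t^{-d}$ times the sum of $|\Delta_x|$ over its discarded particles. The second term in (6.5) is at most $C(\max_B\gamma_B\sum_B\gamma_B)^{1/2}\|\nabla\phi\|$ in absolute value. By (T2), with probability tending to one,
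$$
\max_B\gamma_B\le\bar\gamma:=1+E\Big[\sum_{x\in U}|\Delta_x|\,\Big|\,\mathcal I\Big].
$$
By (6.2) and Cauchy–Schwarz, $E\sum_B\gamma_B\le CM^dK^{-1/2}$. The finite random variables $|\mathbf j|$ and $\bar\gamma$ do not depend on $K$, so the claim follows. ∎

Let $\mathcal G$ be the event that (6.4) holds and that $W$ contains at most $t|W|$ particles, both before and after the time shift. Then $P(\mathcal G^{\rm c})\le2\tau^2$ for large $t$. On $\mathcal G^{\rm c}$ we put $X=\varnothing$.

On $\mathcal G$, let each end send unit mass to the corners of its cell, using the weights of multilinear interpolation. Let each start collect unit mass in the same way. By (6.4) and the Riesz representation theorem, the resulting surplus at the lattice points is balanced by a flow $F$ on the edges with
$$
\|F\|_2\le\tau^2t^{d-1}M^{d/2}.
$$

Apply (T3) to the network formed by the lattice and the tips. In the convex combination, the rounded values $F'_e$ have mean absolute value $|F_e|$ and mean square at most $F_e^2+|F_e|$. So some integer flow satisfies
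$$
\sum_e\big(|F'_e|^2+t^{d-1}|F'_e|\big)\le C\tau^2t^{2d-2}M^d. \tag{6.6}
$$
Decompose it into paths and cycles, and drop the cycles. Each end is now matched with a start by a self-avoiding lattice path between corners of their cells.

### 6.3. The links and their energy

For each of these paths and each vertex $z$ on it, choose an independent uniform point in the cube $t(z+2e_1+[0,\frac12]^d)$, where $e_1$ is the first unit vector. Call these points *relays*. Each end is thus joined to its start by a sequence of points whose consecutive distances lie in $[t/2,Ct]$.

Connect consecutive points by *links*. A link is a Brownian bridge with $T$ legs, conditioned to stay within distance $1$ of the uniform straight motion. The links are independent given their endpoints. A centred bridge stays in the unit ball with probability at least $e^{-CT}$. So the conditioning event has $\mathsf b^T$-mass at least
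$$
e^{-Ct^2/T-CT}\ge e^{-Ct/\tau}. \tag{6.7}
$$

Let $X$ be the union of $Y$ and the links. It consists of loops, and it lies at distance at least $a$ from the boundary of a cube $\Lambda_0$ of side $(M+10)t$. By (6.2) and (6.6), the number $\ell$ of links satisfies
$$
E\ell\le C\tau^2|W|/t. \tag{6.8}
$$

**Lemma 6.3 (The links are dilute).** $EQ(\text{links})\le C\tau|W|$.

*Proof.* Condition on $Y$ and the lattice paths, and let $\bar n$ be the conditional mean of the occupation field of the links. A single link has $Q\le CT$, since its straight motion advances at least $1/2$ per leg. Each link is independent of all but at most two others. So the conditional mean of $Q(\text{links})$ is at most $C\ell T+\|\bar n\|_2^2$. By (6.8), the first term is small enough. We split $\bar n$ into two parts.

Consider first a link between two relays. At any time, its position lies in a given unit cube with probability at most $Ct^{-d}$, and it stays within distance $Ct$ of its edge. By (6.6), these links contribute a field of squared norm at most
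$$
CT^2t^{-d}\sum_e|F'_e|^2\le C\tau|W| .
$$

Now consider a link attached to a tip $y$, and its $i$-th leg counted from $y$. At a given time, the straight motion is at $y+\theta(w-y)$, where $w$ is the relay and $\theta\ge(i-1)/T$. Put $\eta=1+\theta t\ge i$. The leg is then in $z+U$ with probability at most
$$
\psi(z-y)=C\eta^{-d}\mathbf 1\{|z-y|\le C\eta\}.
$$
Bound the sum over tips by the sum over all marked particles in $W$. The marks are independent and the particle numbers are square integrable, so
$$
E\sum_z\Big(\sum_{y\in W\text{ marked}}\psi(z-y)\Big)^2\le C|W|\big(t^{-2}+t^{-1}i^{-d}\big).
$$
Sum over $i\le T$ by Minkowski's inequality, treating ends and starts separately. These links contribute a field of mean squared norm at most
$$
C|W|\Big(\frac Tt+t^{-1/2}\sum_{i\le T}i^{-1/2}\Big)^2\le C\tau|W|.\qquad∎
$$

With Lemma 4.2 and (6.3), we obtain
$$
E\Phi(X)\le|W|\big(e(P)+C\sqrt\tau\big). \tag{6.9}
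$$

### 6.4. The entropy

Let the *plan* $\pi$ record whether $\mathcal G$ occurs. If it does, let $\pi$ also record the signs, the shred, time interval and orientation of each piece, the matching, and the lattice paths.

Given $\mu$ and $k\le t|W|$, there are at most $2^{M^d}t^{Ck}$ such plans for large $t$. Since $Ek=O(t^{d-1})$, (E2) shows that conditioning on $\pi$ increases the entropy in (2.1) by $o(|W|)$. Fix $(\mu,\pi)$ with $\mathcal G$ occurring. We follow the reference measure through the construction.

*Cutting.* Now $Y$ is a function of $\omega_W$. The pieces leave $k+\#\mu$ gaps in the shreds, each of duration at least $\min\{s,\beta-s\}$. Integrating over a gap gives a heat kernel bounded by $C$. The $W$-loops that would be discarded have $\nu$-mass $o(|W|)$, by dominated convergence. By invariance under time shift and time reversal, the image of $\mathsf M_W^\mu$ is at most
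$$
e^{o(|W|)}\,C^{k+\#\mu}\,\operatorname{Exp}(\nu_W^0)\otimes\bigotimes_{i=1}^k\int_{W^2}dx\,dy\,\mathsf b^{l_i}_{x,y},
$$
where the $l_i$ are the lengths of the pieces. Since $E(k+\#\mu)=O(t^{d-1})$, this step costs $o(|W|)$ by (E3).

*Linking.* The relays have Lebesgue density at most $1$. By (6.7), each link adds at most $Ct/\tau$ to the entropy relative to $\mathsf b^T$. By (6.8), this step costs at most $C\tau|W|$.

*Gluing.* By the Markov property, the reference measures of the pieces, relays and links along one new loop with $m$ legs combine to at most $\int dx\,\mathsf b^m_{x,x}\le m\nu$. There are at most $k$ new loops, and at most $\mathfrak N(X)^k$ ways to identify them among the loops of $X$. So the image of the product measure is at most $\mathfrak N^{2k}\operatorname{Exp}(\nu)$. Since $\mathfrak N(X)\le t^C$, this step costs $o(|W|)$ by (E3).

On $\mathcal G^{\rm c}$, the map to the empty configuration costs at most $\log|\mathsf M_W^\mu|\le\bar q|W|+\#\mu\log c_0$. Average over $(\mu,\pi)$, and remove the conditioning by (E2). With (2.1), this gives
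$$
H(X\|\mathsf M^0_{\Lambda_0})\le|W|\big(h^*(P)-\bar q+C\tau+o(1)\big). \tag{6.10}
$$

### 6.5. The particle numbers

By (6.2) and (6.8), at most $C\tau|W|$ legs are discarded or added on average. By Cauchy–Schwarz, at most $C\tau|W|$ more are lost on $\mathcal G^{\rm c}$.

Choose $D$ so that the particles in loops of diameter at most $D$ have density at least $\rho_1-\varepsilon/2$ under $P$. Kept loops retain their diameter.

A kept interlacement particle lies in a loop of $X$ of diameter at most $D'$ only if it is within distance $D'$ of a mark. By square integrability, the mean number of such particles is at most $C_{D'}|W|/t$.

Finally, $|\Lambda_0|/|W|\le1+C/K^2$. Together with (6.9) and (6.10), this proves Proposition 6.1 for small $\tau$ and large $t$. ∎

## 7. Finish of the proofs

### 7.1. Analysis of the variational formula

**Lemma 7.1 (Interlacements can be traded for loops).** *The function $\chi^*$ is convex and finite, and $\chi^*\ge\chi\ge0$. If $P\in\mathcal P$ has total density $\rho_1+\rho_2$ and $\rho_{\mathcal L}(P)\le\rho_1$, then $\chi^*(\rho_1,\rho_2)\le\mathcal F(P)$.*

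*Proof.* The functional $J_W$ is convex, $\kappa_W$ and $e$ are affine, and $\mathcal P$ is convex. So $\mathcal F$ and $\chi^*$ are convex. Since $p_W\le c_0$ and $E\#\mu=o(|W|)$, we have $h^*\ge h\ge0$.

A Poisson process of one-leg loops shows that $\chi^*(\rho,0)<\infty$. By (4.3), the process $P_u$ of Section 3.1 has $\mathcal F(P_u)<\infty$. In $d=1$, where $\Upsilon$ is finite, we use instead $n$ independent trajectories with drift $u$ and $n$ with drift $-u$, each sampled from the normalised $\Upsilon$. The same computation applies, and their currents cancel by (5.1). Convexity now gives finiteness everywhere.

For the last claim we may assume $\rho=\rho_1+\rho_2>0$ and $\mathcal F(P)<\infty$. Tile larger and larger cubes with independent copies of the block $X$ from Proposition 6.1, and apply Proposition 5.2. The limit $P'\in\mathcal P$ has density within $2\varepsilon$ of $\rho$, and $\mathcal F(P')\le\mathcal F(P)+\varepsilon$. It has only loops, since for one fixed large $W$ all particles in $U$ belong to $W$-loops.

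The finite convex function $\chi^*(\cdot,0)$ is continuous at $\rho$. Hence $\chi^*(\rho,0)\le\mathcal F(P)$. The point $(\rho_1,\rho_2)$ lies between $(\rho,0)$ and the pair of densities of $P$, so convexity finishes the proof. ∎

### 7.2. Upper bound

Denote the left side of (2.2) by $-\alpha$. We may assume $\alpha<\infty$. Choose $\delta_n\to0$ and $R_n,N_n\to\infty$ along which this value is attained.

Let the law of $X_n$ be the normalised measure in the definition of $Z_{N_n,R_n,\delta_n}$. Then
$$
H(X_n\|\mathsf M^{\rm per}_{\Lambda_{N_n}})+E\Phi(X_n)\le-\log Z_{N_n,R_n,\delta_n}(\rho_1,\rho_2).
$$
Proposition 5.2 gives $P\in\mathcal P$ of total density $\rho_1+\rho_2$ with $\mathcal F(P)\le\bar q+\alpha$.

Fix $W\supset U$. With probability tending to one, the translated window lies in a single tile of the $R_n$-grid, and then its $W$-loops are not crossing. By uniform integrability, the $P$-mean number of particles in $U$ that belong to $W$-loops is at most $\rho_1$. Letting $W\uparrow\mathbb R^d$ gives $\rho_{\mathcal L}(P)\le\rho_1$. By Lemma 7.1, $-\alpha\le\bar q-\chi^*(\rho_1,\rho_2)$.

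### 7.3. Lower bound

Let $P\in\mathcal P$ have densities $(\rho_1,\rho_2)$ and $\mathcal F(P)<\infty$, and let $\varepsilon<\delta/10$. Apply Proposition 6.1 with $D'=4R\sqrt d$, where $R$ is large.

Fill $\Lambda=\Lambda_N$, except for a margin of bounded width at least $4R$, with independent copies of $X$. They do not interact. Let $A$ be the set of configurations confined to these blocks, at distance at least $a$ from their boundaries, that satisfy the three bounds on particle numbers with $2\varepsilon$ in place of $\varepsilon$.

Apply the law of large numbers to the three counts and to $\Phi+\log(d\,{\rm law}(X)/d\mathsf M^0_{\Lambda_0})$. For large $N$ this gives
$$
\int_Ae^{-\Phi}\,d\mathsf M^{\rm bc}_\Lambda\ge\exp\{(\bar q-\mathcal F(P)-2\varepsilon)|\Lambda|\}. \tag{7.1}
$$

Translate a configuration from $A$ by a uniform vector in $[0,2R_N)^d$. Loops of diameter greater than $D'$ are always $R$-crossing. A loop of diameter at most $D$ is $R$-crossing with probability at most $dD/R$. By Markov's inequality, for large $R$ at least half of the translates satisfy both constraints in $Z_{N,R,\delta}(\rho_1,\rho_2)$.

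By translation invariance and Fubini's theorem, $Z_{N,R,\delta}(\rho_1,\rho_2)$ is at least half the integral in (7.1). Let $N\to\infty$, $R\to\infty$ and $\varepsilon\downarrow0$, and optimise over $P$. This proves (2.2) with both kinds of limits.

### 7.4. Continuity and the free energy

If two density pairs differ by at most $\delta$ in each coordinate, then $Z_{N,R,\delta}$ at one is at most $Z_{N,R,2\delta}$ at the other. So (2.2) shows that $\chi^*$ is lower semicontinuous. By (T4) it is continuous. This completes the proof of Theorem 2.1. ∎

*Proof of Corollary 2.3.* Lemma 7.1 gives $\chi\le\chi^*$ and identifies the minimum on the segment.

Suppose that $P$ has only loops and $h(P)<\infty$. Lemma 4.1, applied to the $W$-loops as $W\uparrow\mathbb R^d$, gives $ES(\omega_U)<\infty$. By (4.3) and dominated convergence, $\kappa_W(P)\to0$. In $d=1$, (5.1) gives $P\in\mathcal P$. Hence $\chi(\rho,0)=\chi^*(\rho,0)$.

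The upper bound on $Z_N$ follows from Proposition 5.2, applied to the $N$-particle Gibbs measure, and Lemma 7.1.

For the lower bound, use (7.1) on a fraction $1-\eta$ of the box, with $\varepsilon\le\eta\rho/10$. Between $0$ and $2\eta\rho|\Lambda_N|$ particles are then missing. Insert them as one-leg loops confined to unit cubes in the unused part, with boundedly many in each cube and the cubes at mutual distance at least $a$. This costs a factor $e^{-C\eta|\Lambda_N|}$. Let $\eta\downarrow0$. ∎
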